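\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=3cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bX}{\mathbf X}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\dif}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tee}{\mathbin{\top}}
\newcommand{\bl}{{\bullet}}

\title[A branched invariance principle]{A branched invariance principle and the universality of It\^o formulae in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

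\begin{document}

\begin{abstract}
At certain Hurst indices, Riemann sums along fractional Brownian motion converge only in law, and the change-of-variable formula acquires a correction driven by a new Brownian motion. We prove an invariance principle for branched rough paths which underlies such formulae. It applies to Runge--Kutta and B-series schemes of any order $q-1$, driven by a scalar, possibly non-Gaussian, fractional linear process of any index $H<1/2$. After an explicit renormalisation, the lifts converge to the geometric rough path if $H>1/(2q)$, and we find the limit law of the error. If $H=1/(2q)$ they converge to a branched rough path with a Brownian component of weight $q$. If $H<1/(2q)$ and the scheme is non-degenerate, no deterministic counterterm makes them tight. For non-Gaussian noise the Brownian component can be correlated with the path. Answering a question of Bellingeri, Ferrucci and Tapia, we obtain all four of their lifts at $H=1/4$ as limits of discrete schemes. We also show that the limit of the ordinary midpoint method is not quasi-geometric.
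\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The second-order term in It\^o's formula comes from a law of large numbers for squared increments. For rougher processes a central limit theorem can take its place. Let $B$ be a fractional Brownian motion (fBm) with Hurst index $1/4$. Its midpoint Riemann sums converge in law, and the limit satisfies
\begin{equation}\label{eq:intro}
\varphi(B_t)-\varphi(B_0)=\int_0^t\varphi'(B_u)\,\dif B_u+\frac{\varkappa}{2}\int_0^t\varphi''(B_u)\,\dif w_u,
\end{equation}
where $w$ is an independent Brownian motion and $\varkappa\approx1.290$. This is due to Nourdin and R\'eveillac \cite{NR09}, following the work of Burdzy and Swanson \cite{BS10} on the stochastic heat equation. Similar \emph{It\^o formulae in law} hold for the trapezoidal rule at $H=1/6$ \cite{NRS10}, for Simpson's rule at $H=1/10$ \cite{HN15}, and for all symmetric quadratures \cite{BNN18}. These results concern integrals of functions of a Gaussian process.

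The general framework for integration without the chain rule is Gubinelli's theory of branched rough paths \cite{Gub10,HK15}. Bellingeri, Ferrucci and Tapia \cite{BFT} showed that each branched rough path has its own It\^o formula, with corrections indexed by the primitive elements of the Connes--Kreimer Hopf algebra. Guided by \eqref{eq:intro}, they postulated four lifts of $B$ whose quadratic correction is $w$. Two of them are not quasi-geometric, or in their words \emph{truly branched}. They asked whether Riemann sums converge in law as full rough paths, and which discretisations would produce their lifts \cite[\S4.2 and Appendix B]{BFT}.

We answer these questions at every order, and without assuming that the noise is Gaussian. A numerical scheme for $\dif Y=\sigma(Y)\,\dif B$ has a step $\Psi$ in the Butcher group, and products of steps define a branched rough path $\bX^n$. If the scheme has order $q-1$, its local errors have size $n^{-qH}$, and their sum fluctuates on the scale $n^{1/2-qH}$. Our main result, Theorem \ref{thm:main}, identifies a counterterm which removes every divergent drift, and describes all three regimes. At $H=1/(2q)$ the limit is
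\[
\bX_{s,t}=\exp\Big(\int_s^t e^{B_{s,u}\ad}\,\dif W_u+\frac12\int_s^t[W_{s,u},\dif W_u]+(t-s)A\Big)\star\exp(B_{s,t}\bl).
\]
Here $W$ is a Brownian motion in the span of the trees with $q$ vertices, and $\ad$ is the Lie bracket with the one-vertex tree $\bl$. The scheme and the microscopic noise enter only through the covariance of $W$, the constant $A$, and one vector measuring the correlation of $W$ with $B$. This vector vanishes for fBm but need not vanish for other noises. Thus the form of \eqref{eq:intro} is universal, while the independence of $w$ is not.

The paper is organised as follows. Section \ref{sec:prelim} introduces the algebra and the class of noises. In Section \ref{sec:sums} we renormalise weighted sums by means of cumulants and approximate them by martingales. Section \ref{sec:main} proves the invariance principle and derives the limits of numerical solutions in any dimension, including the error law for every $H>1/(2q)$. Section \ref{sec:examples} gives the threshold of each Runge--Kutta method, a non-Gaussian It\^o formula in law, and the answers to the questions of \cite{BFT}.

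The noise is scalar throughout. All critical indices are at most $1/4$, and in that range the L\'evy area of two independent components diverges \cite{CQ02}.

\section{Preliminaries}\label{sec:prelim}

We fix $H\in(0,1/2)$, work on the time interval $[0,1]$, and write
\[
h=n^{-H},\qquad x_{s,t}=x_t-x_s .
\]
The \emph{grid} consists of the times $k/n$. Estimates in $L^p$ are asserted for every $p\in[2,\infty)$, with constants independent of $n$ and of the time indices.

\subsection{The Butcher group and branched rough paths}\label{subsec:butcher}

Trees are rooted and undecorated. A tree $\tau$ has weight $|\tau|$, its number of vertices, and symmetry factor $\varsigma(\tau)$. We write $[\tau_1\cdots\tau_k]$ for the tree with branches $\tau_1,\dots,\tau_k$. Let $(G,\star)$ be the group of characters of the Connes--Kreimer Hopf algebra. Its Lie algebra $\g=\prod_{j\ge1}\g_j$ consists of the infinitesimal characters, and $\exp\colon\g\to G$ is a bijection. The elements $\tau^*$ dual to the trees of weight $j$ form a basis of $\g_j$, and $v^{(j)}$ denotes the component of $v$ in $\g_j$. We write $\bl$ for $\bl^*$ and put $\ad=[\bl,\cdot\,]$. The dilation $\delta_h$ multiplies weight $j$ by $h^j$, so $\delta_h\ad=h\ad\delta_h$.

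Fix $\rho\in(1/H,\lfloor1/H\rfloor+1)$. The space $\mathscr C^\rho$ of branched rough paths consists of the increments $\bX_{s,t}=\bX_s^{-1}\star\bX_t$ of paths in $G$, modulo weights above $\lfloor1/H\rfloor$, for which the quantities $\sup_{s<t}|\langle\tau,\bX_{s,t}\rangle|/(t-s)^{|\tau|/\rho}$ are finite. Applied to differences, these quantities define its metric.

\begin{lemma}\label{lem:kolm}
Let $\mathfrak n$ be a finite-dimensional Lie algebra graded by exponents $\omega\in(0,1]$. Let $x^n$ be random paths in $\exp\mathfrak n$ which follow one-parameter subgroups between consecutive grid times. Suppose that
\[
\|(\log((x^n_s)^{-1}x^n_t))^{(\omega)}\|_p\lesssim(t-s)^\omega
\]
for grid times $s<t$. Then for each $\gamma<1$ the variables $\sup_{s<t}|(\log((x^n_s)^{-1}x^n_t))^{(\omega)}|/(t-s)^{\gamma\omega}$ are tight.
\end{lemma}

\begin{proof}
Passing to a fraction $u$ of a grid cell multiplies the logarithm by $u\le u^\omega$. By the Baker--Campbell--Hausdorff formula, the hypothesis extends to all $s<t$. Let $\omega_0$ be the smallest exponent. There is a left-invariant metric with $d(1,\exp v)\asymp\max_\omega|v^{(\omega)}|^{\omega_0/\omega}$ \cite{HS90}, and Kolmogorov's criterion for this metric gives the claim.
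\end{proof}

With exponent $jH$ on $\g_j$, the conclusion gives tightness in $\mathscr C^\rho$, by interpolation and the Arzel\`a--Ascoli theorem.

Let $\sigma\in C_b^\infty(\R^d,\R^d)$ have flow $(\Phi_x)_{x\in\R}$. Put $\sigma_\bl=\sigma$ and $\sigma_{[\tau_1\cdots\tau_k]}=\D^k\sigma(\sigma_{\tau_1},\dots,\sigma_{\tau_k})$. For $v\in\g$ of bounded weight and $g\in G$, define
\[
\sigma_v=\sum_\tau\frac{\langle\tau,v\rangle}{\varsigma(\tau)}\sigma_\tau,\qquad
\mathcal B^N_g(y)=y+\sum_{|\tau|\le N}\frac{\langle\tau,g\rangle}{\varsigma(\tau)}\sigma_\tau(y).
\]
The map $v\mapsto\sigma_v$ extends to a morphism taking $\star$ to composition of differential operators \cite[\S1.3]{BFT}. In particular $\mathcal B^N_{g'}\circ\mathcal B^N_g$ and $\mathcal B^N_{g\star g'}$ agree up to weight $N$. The pulled-back vector fields
\begin{equation}\label{eq:V}
V_v(x,y)=\D\Phi_x(y)^{-1}\sigma_v(\Phi_x(y))\qquad\text{satisfy}\qquad\partial_xV_v=V_{\ad v}.
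\end{equation}
They and each of their derivatives are $O(e^{C|x|}|v|)$, uniformly in $y$.

We use the following standard facts \cite{Gub10,HK15}. The equation $\dif Y=\sigma(Y)\,\dif\bX$ has a unique solution, continuous in $\bX\in\mathscr C^\rho$. Its flow is Lipschitz in the initial point, and
\begin{equation}\label{eq:davie}
|Y_t-\mathcal B^{\lfloor\rho\rfloor}_{\bX_{s,t}}(Y_s)|\le C(t-s)^{(\lfloor\rho\rfloor+1)/\rho}.
\end{equation}
The constant $C$ and the Lipschitz constant are uniform on bounded subsets of $\mathscr C^\rho$.

\subsection{Fractional linear processes}

Let $\mathsf H$ be a separable Hilbert space and $S$ a probability space. Let $\eps$ be a linear isometry from $\mathsf H$ into the centred variables in $L^2(S)$, with $\|\eps(u)\|_p\le C_p|u|$ for all $p$. On $S^{\mathbb Z}$ we have independent copies $\eps_j$, called \emph{innovations}. For a random variable $f$, we denote by $f_k$ its shift by $k$ time steps. We write $\E_k$ for conditional expectation given the coordinates up to time $k$, and $P_k=\E_k-\E_{k-1}$.

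\begin{definition}
A \emph{filter} is a sequence $(\alpha_l)_{l\ge0}$ in $\mathsf H$ with $|\alpha_l|\lesssim(1+l)^{H-3/2}$. An \emph{observable} $f$ is a polynomial expression in finitely many variables $\zeta(\alpha)=\sum_{l\ge0}\eps_{-l}(\alpha_l)$, where each $\alpha$ is a filter. We obtain $f^{[m]}$ by restricting all these sums to $l<m$.
\end{definition}

\begin{definition}[The noise]\label{def:noise}
Let $K_l\in\mathsf H$ vanish for $l<0$ and tend to zero as $l\to\infty$. Suppose that $k_l=K_l-K_{l-1}$ is a filter. Put $\xi=\zeta(k)$, $X_m=\xi_1+\dots+\xi_m$ and $B^n_t=hX_{\lfloor nt\rfloor}$. We assume that
\[
m^{-2H}\E X_m^2\to1,\qquad l^{1/2-H}K_l\to\mathsf e\quad\text{weakly, for some }\mathsf e\in\mathsf H.
\]
\end{definition}

It follows that $|K_l|\lesssim(1+l)^{H-1/2}$ and $X_m=\sum_{j\le m}\eps_j(K_{m-j}-K_{-j})$.

\begin{example}\label{ex:noise}
(a) Take $\mathsf H=L^2(0,1)$, Gaussian innovations, and $K_l(r)=c_H(l+r)^{H-1/2}$. This is the Mandelbrot--van Ness representation of an fBm $(X_t)_{t\in\R}$ at integer times. Every increment $X_{-u}-X_{-v}$ with $0\le u\le v$ is an observable.

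(b) Take $\mathsf H=\R$ and $K_l$ a suitable multiple of $\Gamma(l+H+\frac12)/l!$. Then $\xi$ is a fractional ARIMA process, and $\mathsf e\ne0$. The innovations may have any standardised law with all moments finite.

(c) Take $\mathsf H=\ell^2(\mathbb Z)$, with i.i.d.\ innovations at each site. Let $K_l$ be a suitable multiple of the $l$-step distribution of the lazy simple random walk. Then $X$ is the height increment at one site of the stationary discrete stochastic heat equation. Here $H=1/4$ and $\mathsf e=0$.
\end{example}

The next estimates are of a type familiar from \cite{Han79,Wu05}.

\begin{lemma}\label{lem:basic}
Let $f$ and $g$ be observables. Then
\begin{gather*}
\|X_m\|_p\lesssim m^H,\qquad\|f-f^{[m]}\|_p\lesssim m^{H-1},\\
\|P_0f_l\|_p+|\Cov(f_0,g_l)|\lesssim(1+l)^{H-3/2}.
\end{gather*}
The shifts of $M^f=\sum_{l\ge0}P_0f_l$ are martingale differences, and for centred $f$,
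\begin{equation}\label{eq:hannan}
\Big\|\sum_{k=1}^m(f_k-M^f_k)\Big\|_p\lesssim m^H,\qquad\Big\|\sum_{k=1}^mf_k\Big\|_p\lesssim m^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Burkholder's inequality gives $\|\sum_j\eps_j(u_j)\|_p\lesssim(\sum_j|u_j|^2)^{1/2}$. With H\"older's inequality, this yields the first two bounds. Deleting the terms containing $\eps_0$ changes $f_l$ by $O((1+l)^{H-3/2})$ in $L^p$, and $P_0$ annihilates the result. The covariance bound follows from $\Cov(f_0,g_l)=\sum_{j\le0}\E[P_jf_0\,P_jg_l]$.

Apply $P_j$ to the first sum in \eqref{eq:hannan}. For $1\le j\le m$ we get $-\sum_{k>m}P_jf_k$, of norm $O((m+1-j)^{H-1/2})$. For $j\le0$ we get $\sum_{k=1}^mP_jf_k$, of norm
\[
O\big(\min\{(1+|j|)^{H-1/2},\ m(1+|j|)^{H-3/2}\}\big).
\]
The squares sum to $O(m^{2H})$. Both parts of \eqref{eq:hannan} now follow from Burkholder's inequality.
\end{proof}

\section{Renormalised weighted sums}\label{sec:sums}

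\subsection{The Appell counterterm}

A centred observable $f_k$ is correlated with the position $X_k$, so $\varphi(hX_k)f_k$ has a drift. We remove it by a construction modelled on Appell polynomials \cite{AT87}. Put $R_m=\sum_{l<m}\eps_{-l}(K_l)$ and define, as a formal power series in $\theta$,
\begin{equation}\label{eq:kappa}
\frac{\E[e^{\theta R_m}f^{[m]}]}{\E[e^{\theta R_m}]}=\sum_{i\ge0}\kappa^m_i(f)\theta^i.
\end{equation}

\begin{lemma}\label{lem:kappa}
The limits $\kappa_i(f)=\lim_m\kappa_i^m(f)$ exist and are linear in $f$. We have $\kappa_0(f)=\E f$ and $\kappa_i(1)=0$ for $i\ge1$. Moreover,
\[
|\kappa_0^m(f)-\kappa_0(f)|\lesssim m^{H-1},\qquad|\kappa_i^m(f)-\kappa_i(f)|\lesssim m^{2H-1}.
\]
\end{lemma}

\begin{proof}
The case $i=0$ is contained in Lemma \ref{lem:basic}. By linearity, take $f=\zeta^1\cdots\zeta^r$. Let $C_m(\theta,z)$ be the joint cumulant series of $R_m$ and the truncations of the $\zeta^a$. Then \eqref{eq:kappa} equals
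\[
\partial_{z_1}\cdots\partial_{z_r}\big|_{z=0}\exp\big(C_m(\theta,z)-C_m(\theta,0)\big).
\]
So $\kappa_i^m(f)$ is a fixed polynomial in joint cumulants having at least one entry $\zeta^a$. Cumulants of order one vanish. By independence, each of the others is a sum over $l<m$ of cumulants of variables $\eps(K_l)$ and $\eps(\alpha^a_l)$. The summand does not depend on $m$ and is $O((1+l)^{H-3/2}(1+l)^{H-1/2})$. The series therefore converges, with tail $O(m^{2H-1})$.
\end{proof}

For a polynomial $\varphi$ and $1\le k\le n$, define the \emph{renormalised product}
\begin{equation}\label{eq:z}
z_k(\varphi,f)=\varphi(hX_k)f_k-\sum_{i\ge0}\kappa_i(f)\,h^i\varphi^{(i)}(hX_k).
\end{equation}
Adding a constant to $f$ does not change it. The next estimate is the key to the paper.

\begin{lemma}\label{lem:cond}
For $0\le s<k\le n$ we have $\|\E_sz_k(\varphi,f)\|_p\lesssim(k-s)^{H-1}$.
\end{lemma}

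\begin{proof}
Let $m=k-s$. Substituting $h\,\dif/\dif x$ for $\theta$ in \eqref{eq:kappa} gives, for all $x\in\R$,
\[
\E[\varphi(x+hR_m)f^{[m]}]=\sum_i\kappa_i^m(f)h^i\,\E\varphi^{(i)}(x+hR_m).
\]
The pair $(X_k-\E_sX_k,f_k^{[m]})$ is a shift of $(R_m,f^{[m]})$, and is independent of the past at time $s$. Taking $x=h\E_sX_k$, we obtain
\[
\E_sz_k(\varphi,f)=\E_s\big[\varphi(hX_k)(f_k-f_k^{[m]})\big]+\sum_i\big(\kappa_i^m(f)-\kappa_i(f)\big)h^i\,\E_s\varphi^{(i)}(hX_k).
\]
All moments of $hX_k$ are bounded. By Lemmas \ref{lem:basic} and \ref{lem:kappa}, the norm of the right-hand side is $O(m^{H-1}+hm^{2H-1})$. Finally $h\le m^{-H}$.
\end{proof}

\subsection{Martingale approximation and convergence}

We use the dyadic argument behind the Maxwell--Woodroofe condition \cite{MW00,PU05} and the stochastic sewing lemma \cite{Le20}. For a sequence $(y_k)$, write $y(s,t]=\sum_{s<k\le t}y_k$.

\begin{lemma}\label{lem:dyadic}
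Let $(y_k)_{1\le k\le n}$ be adapted, and let $1\le L\le n$ be an integer. Suppose that $\|\E_sy(s,t]\|_p\lesssim(t-s)^H$ for all $s<t$, and that $\|y(s,t]\|_p\lesssim L^H$ whenever $t-s\le L$. Then $\|y(0,t]\|_p\lesssim n^{1/2}L^{H-1/2}$ for all $t\le n$.
\end{lemma}

\begin{proof}
Set $y_k=0$ for $k>t$. Let $T_i=\sum\E_uy(u,v]$, summed over consecutive blocks $(u,v]$ of length $2^iL$. The difference $y(0,t]-T_0$ is a sum of $O(n/L)$ martingale differences of size $O(L^H)$. Next,
\[
T_i-T_{i+1}=\sum(\E_w-\E_u)\,y(w,v],
\]
where $(u,v]$ runs over the blocks of length $2^{i+1}L$ and $w$ is the midpoint. These are again martingale differences. While $2^iL<n$, their sum has norm $O(n^{1/2}(2^iL)^{H-1/2})$. At the first $i$ with $2^iL\ge n$, we have $\|T_i\|_p\lesssim n^H$. Summing over $i$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:mart}
Let $f,g$ be centred observables and $\varphi$ a polynomial. Put $\Gamma=\sum_{l\ge1}\E f_0g_l$. Uniformly in $t\le n$, the following hold in $L^p$:
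\begin{align}
\sum_{k=1}^tz_k(\varphi,f)&=\sum_{k=1}^t\varphi(hX_{k-1})M_k^f+o(n^{1/2}),\label{eq:m1}\\
\sum_{1\le i<k\le t}f_ig_k&=\sum_{k=1}^tf(0,k-1]\,M_k^g+\Gamma t+o(n).\label{eq:m2}
\end{align}
In particular, the left-hand sides are $O(n^{1/2})$ and $O(n)$ respectively.
\end{proposition}

\begin{proof}
For \eqref{eq:m1}, take $y_k=z_k(\varphi,f)-\varphi(hX_{k-1})M_k^f$. Lemma \ref{lem:cond} gives the conditional bound required in Lemma \ref{lem:dyadic}. If $t-s\le L$, then
\[
y(s,t]=\varphi(hX_s)\,(f-M^f)(s,t]+O(hL^{1+H}).
\]
By \eqref{eq:hannan}, that lemma applies with $L=\lfloor n^H\rfloor$.

For \eqref{eq:m2}, take $y_k=n^{-1/2}\big(f(0,k-1](g_k-M_k^g)-\Gamma\big)$. With $m=t-s$ and $Q=\sum_{s<i<k\le t}f_ig_k$, we have
\[
\E_sy(s,t]=n^{-1/2}f(0,s]\,\E_sg(s,t]+n^{-1/2}(\E_sQ-\Gamma m).
\]
The first term is $O(m^H)$ by \eqref{eq:hannan}. For the second, replace the innovations up to time $s$ by independent copies, and mark the resulting variables with a prime. Then $\|f_i-f_i'\|_p+\|g_i-g_i'\|_p\lesssim(i-s)^{H-1}$, so
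\[
Q-Q'=\sum_{s<k\le t}f(s,k-1]\,(g_k-g_k')+\sum_{s<i\le t}(f_i-f_i')\,g'(i,t]=O(m^{1/2+H}).
\]
Also $\E_sQ'=\sum_{1\le l<m}(m-l)\E f_0g_l=\Gamma m+O(m^{1/2+H})$. As $m\le n$, the conditional bound follows. For $t-s\le L$ we have
\[
y(s,t]=n^{-1/2}f(0,s]\,(g-M^g)(s,t]+O(n^{-1/2}L^{3/2}),
\]
so Lemma \ref{lem:dyadic} applies with $L=\lfloor n^{1/3}\rfloor$. The last assertion follows from Burkholder's inequality.
\end{proof}

For a centred observable $f$ with values in a finite-dimensional space, put
\begin{equation}\label{eq:param}
\Sigma(f)=\sum_{l\in\mathbb Z}\E f_0\otimes f_l,\qquad\lambda(f)=\sum_{l\ge0}\E[\eps_0(\mathsf e)f_l].
\end{equation}
Equivalently, $\Sigma(f)=\E M^f\otimes M^f$ and $\lambda(f)=\E[\eps_0(\mathsf e)M^f]$.

\begin{proposition}\label{prop:clt}
There is a centred Gaussian process $(B,W)$ such that $B$ is a standard fBm of index $H$, $W$ is a Brownian motion with covariance $\Sigma(f)$ in the joint filtration, and
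\begin{equation}\label{eq:cross}
\E B_tW_s=\lambda(f)\int_0^{s\wedge t}(t-u)^{H-1/2}\,\dif u.
\end{equation}
Jointly in finite-dimensional distributions, and for all polynomials $\varphi$, we have $B^n\to B$ and
\begin{align*}
n^{-1/2}\sum_{k\le nt}z_k(\varphi,f)&\to\int_0^t\varphi(B)\,\dif W,\\
n^{-1}\sum_{i<k\le nt}f_i\otimes f_k&\to\int_0^tW\otimes\dif W+t\sum_{l\ge1}\E f_0\otimes f_l.
\end{align*}
The integrals are It\^o integrals.
\end{proposition}

\begin{proof}
Let $W^n_t=n^{-1/2}\sum_{k\le nt}M^f_k$. By Lemmas \ref{lem:kolm} and \ref{lem:basic}, the processes $B^n$, $W^n$ and $n^{-1/2}f(0,nt]$ are tight with continuous limits, and the difference of the last two tends to zero.

The covariance of $B^n$ converges to that of fBm, because $X$ has stationary increments. The covariance of $W^n$ converges to $(s\wedge t)\Sigma(f)$. Further,
\[
\E B_t^nW_s^n=n^{-H-1/2}\sum_{1\le j\le n(s\wedge t)}\E[\eps_0(K_{\lfloor nt\rfloor-j})M^f].
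\]
This tends to \eqref{eq:cross}, since $l^{1/2-H}\E[\eps_0(K_l)M^f]\to\lambda(f)$.

To see that limits are Gaussian, replace $M^f$ by its conditional expectation given the coordinates $-r,\dots,0$. This preserves the martingale property, so it changes $W^n_t$ in $L^2$ by an amount which tends to zero as $r\to\infty$, uniformly in $n$. After the replacement, a linear combination of values of $B^n$ and $W^n$ is a sum of centred $r$-dependent variables. Their $L^3$ norms are $O(h)$ and have bounded sum of squares. The sum of their third absolute moments thus tends to zero, and Lyapunov's theorem for $r$-dependent arrays applies \cite{CS04}.

By uniform integrability, $W$ is a martingale in the joint filtration. The theorem of Kurtz and Protter \cite[Theorem 2.2]{KP91} states that It\^o integrals converge in law, jointly with their data, when the adapted integrands and the martingale integrators converge jointly in the Skorokhod topology and $\sup_n\E|W_1^n|^2<\infty$. Apply it to the sums in Proposition \ref{prop:mart}.
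\end{proof}

\section{The invariance principle}\label{sec:main}

\subsection{Convergence of the lifts}

\begin{definition}\label{def:scheme}
Let $q\ge2$. A \emph{scheme of order at least $q-1$} is a random element $\Psi$ of $G$ whose coordinates are observables, and which has the form
\[
\Psi=\exp(\xi\bl)\star\exp(\eta),\qquad\eta\in\g_{\ge q}.
\]
For deterministic $c\in\g_{\ge2}$, its \emph{lift} $\bX^{n,c}$ has increment $\delta_h(\Psi_k\star\exp c)$ over the $k$-th grid cell, and follows a one-parameter subgroup within each cell.
\end{definition}

Put $N=q+\lfloor1/(2H)\rfloor$. The \emph{counterterm} of $\Psi$ is
\begin{equation}\label{eq:c}
c(\Psi)=-\sum_{i+j\le N}\ad^i\kappa_i(\eta^{(j)}).
\end{equation}
It does not depend on $n$. Let $f=\eta^{(q)}-\E\eta^{(q)}$, and let $(B,W)$ be the corresponding process from Proposition \ref{prop:clt}, so that $W$ takes values in $\g_q$. Modulo weights above $N$, set
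\[
A=\frac12\sum_{l\ge1}\E[f_0,f_l]\in\g_{2q},\qquad J_{s,t}=\int_s^te^{B_{s,u}\ad}\,\dif W_u.
\]

\begin{theorem}[Branched invariance principle]\label{thm:main}
Let the noise be as in Definition \ref{def:noise}, let $\Psi$ be as in Definition \ref{def:scheme}, and put $c=c(\Psi)$.
\begin{enumerate}
\item If $H>1/(2q)$, then $\bX^{n,c}$ converges in law in $\mathscr C^\rho$ to the geometric rough path $\exp(B_{s,t}\bl)$. Jointly with this, and modulo weights above $N$,
\[
n^{qH-1/2}\log\big(\bX^{n,c}_{s,t}\star\exp(-B^n_{s,t}\bl)\big)\to J_{s,t}
\]
in finite-dimensional distributions, with $s,t$ rounded down to the grid.
\item If $H=1/(2q)$, then for each $b\in\g_{2q}$ the lift $\bX^{n,c+b}$ converges in law in $\mathscr C^\rho$ to
\begin{equation}\label{eq:limit}
\bX^b_{s,t}=\exp\Big(J_{s,t}+\frac12\int_s^t[W_{s,u},\dif W_u]+(t-s)(A+b)\Big)\star\exp(B_{s,t}\bl).
\end{equation}
If $c'\in\g_{\ge2}$ differs from $c$ in a weight below $2q$, then $\bX^{n,c'}$ is not tight.
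\item If $H<1/(2q)$ and $\Sigma(f)\ne0$, then $\bX^{n,c_n}_{0,1}$ is not tight for any deterministic sequence $c_n\in\g_{\ge2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $H\ge1/(2q)$, and compute modulo weights above $N$. We have $\lfloor1/H\rfloor\le N\le2q$, with $N=2q$ exactly in case (2). Thus the only bracket within $\g_{\ge q}$ that can be non-zero is $[\g_q,\g_q]$. It is central, and it vanishes in case (1). Write $\bX^n=\bX^{n,c}$ and $\nu_n=n^{1/2-qH}\le1$.

\emph{Step 1: an exact formula.} Since $c^{(q)}=-\E\eta^{(q)}$, we have
\[
\Psi\star\exp c=\exp(\xi\bl)\star\exp\widehat\eta,\qquad\widehat\eta=\eta+c+\tfrac12[f,c^{(q)}],\qquad\widehat\eta^{(q)}=f.
\]
The bracket is centred and central, so \eqref{eq:c} gives
\begin{equation}\label{eq:cancel}
\sum_i\ad^i\kappa_i(\widehat\eta)=0.
\end{equation}
For grid times, put $\Lambda^n_{s,t}=\log(\bX^n_{s,t}\star\exp(-B^n_{s,t}\bl))$. Moving all the factors $\exp(h\xi_k\bl)$ to the right yields
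\begin{equation}\label{eq:Lambda}
\Lambda^n_{s,t}=e^{-B^n_s\ad}\sum_{ns<k\le nt}e^{hX_k\ad}\delta_h\widehat\eta_k+\frac{h^{2q}}2\sum_{ns<i<k\le nt}[f_i,f_k].
\end{equation}
By \eqref{eq:cancel} and $\delta_h\ad=h\ad\delta_h$,
\[
\sum_ih^i\partial_x^ie^{x\ad}\delta_h\kappa_i(\widehat\eta)=e^{x\ad}\delta_h\sum_i\ad^i\kappa_i(\widehat\eta)=0.
\]
We may therefore replace ordinary products by the renormalised products \eqref{eq:z}:
\begin{equation}\label{eq:expand}
e^{hX_k\ad}\delta_h\widehat\eta_k=\sum_{j\ge q}\sum_{a\ge0}\frac{h^j}{a!}\ad^az_k(x^a,\widehat\eta^{(j)}).
\end{equation}

\emph{Step 2: tightness.} Proposition \ref{prop:mart} now gives $\|\Lambda^n_{0,1}\|_p\lesssim\nu_n$. Let $s<t$ be grid times and $m=n(t-s)$. By stationarity, $\Lambda^n_{s,t}$ has the law of $\delta_{(t-s)^H}\Lambda^m_{0,1}$. Hence
\begin{equation}\label{eq:moment}
\|(\Lambda^n_{s,t})^{(j)}\|_p\lesssim\nu_m(t-s)^{jH}=\nu_n(t-s)^{1/2+(j-q)H},\qquad q\le j\le N.
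\end{equation}
We have $\nu_m\le1$ and $\|B^n_{s,t}\|_p\lesssim(t-s)^H$. So the weight $j$ component of $\log\bX^n_{s,t}$ is $O((t-s)^{jH})$ in $L^p$, and Lemma \ref{lem:kolm} gives tightness in $\mathscr C^\rho$.

\emph{Step 3: the limit.} After summation over $k$, the terms of \eqref{eq:expand} with $j>q$ contribute $O(h\nu_n)$. Apply Proposition \ref{prop:clt} to the terms with $j=q$ and to the last sum in \eqref{eq:Lambda}. This proves (1), and \eqref{eq:limit} for $b=0$. In case (2), $b$ is central and $\delta_hb=b/n$, which gives general $b$. If $j<2q$ is the first weight in which $c'$ and $c$ differ, then
\[
(\log\bX^{n,c'}_{0,1}-\log\bX^{n,c}_{0,1})^{(j)}=n^{1-jH}(c'-c)^{(j)}
\]
diverges. This completes (2).

\emph{Step 4: divergence.} In case (3) we have $q\le\lfloor1/H\rfloor$. Compute modulo weights above $q$, so that $\eta$ is central. With $\gamma_n=n\delta_hc_n$,
\[
\bX^{n,c_n}_{0,1}\star\exp(-B_1^n\bl)=Z_n\star\exp\Big(h^q\sum_{k=1}^n\eta^{(q)}_k\Big),\qquad Z_n=\prod_{k=1}^n\exp\big(n^{-1}e^{hX_k\ad}\gamma_n\big).
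\]
The product $Z_n$ is the time-one value of a linear differential equation which is triangular in the weight. Therefore $|(\log Z_n)^{(j)}-\gamma_n^{(j)}|$ is bounded by a fixed polynomial in $\sup|B^n|$ and the $|\gamma_n^{(i)}|$ with $i<j$. Suppose that the left-hand side is tight. By induction, $\gamma_n^{(j)}$ is bounded for $j<q$. In weight $q$ we then find that $h^qf(0,n]$ is tight after a deterministic translation. This is impossible, because $h^qn^{1/2}\to\infty$ and $n^{-1/2}f(0,n]$ has a non-constant Gaussian limit.
\end{proof}

\subsection{Differential equations}

Consider a Runge--Kutta step
\[
Y^i=y+h\sum_j\mathsf a_{ij}\sigma(Y^j),\qquad y\mapsto y+h\sum_i\mathsf b_i\sigma(Y^i),
\]
whose coefficients are observables with $\sum_i\mathsf b_i=\xi$. Its elementary weights define a scheme $\Psi$ \cite{But16}. With probability tending to one, the stage equations of all $n$ steps are contractions, so implicit methods are allowed. For a general scheme we may instead use the step $\mathcal B^N_{\delta_h\Psi}$.

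In either case, the \emph{method with counterterm $c$} follows each step by the time-one flow of $\sigma_{\delta_hc}$. Let $Y^n_t$ be its value after $\lfloor nt\rfloor$ steps, starting from $y_0$. By Taylor's theorem and the composition rule, on events of probability tending to one,
\begin{equation}\label{eq:local}
\big|Y^n_{k/n}-\mathcal B^N_{\delta_h(\Psi_k\star\exp c)}(Y^n_{(k-1)/n})\big|\le h^{N+1}\Theta_k,\qquad1\le k\le n,
\end{equation}
where $\Theta$ has all moments finite. Write $W=W^\alpha v_\alpha$ in a basis of $\g_q$, with covariance $(\Sigma^{\alpha\beta})$, and put $V_\alpha=V_{v_\alpha}$ as in \eqref{eq:V}. Repeated indices are summed.

\begin{theorem}[Limits of numerical solutions]\label{thm:rde}
\leavevmode
\begin{enumerate}
\item If $H>1/(2q)$, the method with counterterm $c(\Psi)$ satisfies
\[
n^{qH-1/2}\big(Y^n_t-\Phi_{B^n_t}(y_0)\big)\to\D\Phi_{B_t}(y_0)\int_0^tV_\alpha(B_u,y_0)\,\dif W^\alpha_u.
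\]
\item If $H=1/(2q)$, the method with counterterm $c(\Psi)+b$ converges to the solution of $\dif Y=\sigma(Y)\,\dif\bX^b$. This solution is $Y_t=\Phi_{B_t}(U_t)$, where $U_0=y_0$ and
\begin{equation}\label{eq:U}
\dif U=V_\alpha(B,U)\,\dif W^\alpha+\big(\tfrac12\Sigma^{\alpha\beta}\D_yV_\beta\,V_\alpha+V_{A+b}\big)(B,U)\,\dif t.
\end{equation}
\end{enumerate}
Both convergences hold in law in the Skorokhod topology, jointly with $B^n\to B$.
\end{theorem}

\begin{proof}
We start with (2), where $N=\lfloor\rho\rfloor=1/H$. Compare $Y^n$ with the solution driven by $\bX^{n,c+b}$, transporting each local error by the flow of the latter. By \eqref{eq:davie} and \eqref{eq:local}, their distance on the grid is at most
\[
C_n\sum_{k=1}^n\big(h^{N+1}\Theta_k+n^{-(N+1)/\rho}\big),
\]
with $C_n$ tight. This tends to zero in probability. Theorem \ref{thm:main} and continuity of the solution map give the convergence.

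To identify the limit we use the Doss--Sussmann transformation \cite{Doss77,Sus78}. Let $U$ solve \eqref{eq:U}, and put $Y=\Phi_B(U)$. Fix $s$. By It\^o's formula, $\widetilde U_t=\Phi_{B_s}(U_t)$ solves the same equation for $t\ge s$, with $B_{s,t}$ in place of $B_t$ and initial value $Y_s$. Let $\psi$ be smooth with bounded derivatives. Apply It\^o's formula twice, and expand $V_\alpha$ to order $q$ in $x$ using \eqref{eq:V}. Viewing vector fields as differential operators, we get
\[
\psi(\widetilde U_t)=\Big(1+\sigma_{J_{s,t}}+\Big(\int_s^tW^\alpha_{s,u}\circ\dif W^\beta_u\Big)\sigma_{v_\alpha}\sigma_{v_\beta}+(t-s)\sigma_{A+b}\Big)\psi(Y_s)+O((t-s)^{1+H})
\]
in every $L^p$. Up to weight $N$, this operator is the image of the first exponential in \eqref{eq:limit}. Now expand $Y_t=\Phi_{B_{s,t}}(\widetilde U_t)$ to order $N$ in $B_{s,t}$, and apply the last formula to each coefficient. This gives
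\[
Y_t=\mathcal B^N_{\bX^b_{s,t}}(Y_s)+O((t-s)^{1+H})\quad\text{in }L^p.
\]
The comparison argument above then shows that $Y$ is the solution driven by $\bX^b$.

For (1), write $\nu=\nu_n$ and drop the superscript $n$ on $\Lambda$. The ideal $\g_{\ge q}$ is now abelian modulo weights above $N$, and
\begin{equation}\label{eq:chen}
\Lambda_{s,t}=\Lambda_{s,u}+e^{B^n_{s,u}\ad}\Lambda_{u,t}.
\end{equation}
Grade $\R\bl\oplus\g_q\oplus\dots\oplus\g_N$ by giving $\bl$ the exponent $H$ and $\g_j$ the exponent $\omega_j=\frac12+(j-q)H\le1$. By \eqref{eq:moment}, Lemma \ref{lem:kolm} applies to $\exp(\nu^{-1}\Lambda_{s,t})\star\exp(B^n_{s,t}\bl)$. Since $\omega_{N+1}>1$ and $qH>\frac12$, we can choose $\gamma<1$ and $\theta$ with
\[
1<\theta<\min\{\gamma\omega_{N+1},\ \gamma+\tfrac12(qH-\tfrac12)\}.
\]
Outside events of arbitrarily small probability, we may then assume that for all grid times
\[
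|B^n_{s,t}|\lesssim(t-s)^{\gamma H},\qquad|\Lambda^{(j)}_{s,t}|\lesssim\nu(t-s)^{\gamma\omega_j}.
\]
Put $U^n_t=\Phi_{-B^n_t}(Y^n_t)$ and
\[
r_{s,t}=U^n_{s,t}-V_{\Lambda_{s,t}}(B^n_s,U^n_s),\qquad\mathcal K=\max_{s<t}\frac{|r_{s,t}|}{\nu(t-s)^\theta}.
\]
On a single cell, \eqref{eq:local} and $2q>N$ give $|r|\lesssim h^{N+1}\Theta'_k=\nu n^{-\omega_{N+1}}\Theta'_k$, where $\Theta'$ has all moments finite. This is at most $\nu n^{-\theta}$ for all $k$, with probability tending to one. For $s<u<t$, equations \eqref{eq:V} and \eqref{eq:chen} and Taylor's theorem give
\[
|r_{s,t}-r_{s,u}-r_{u,t}|\lesssim\sum_j|B^n_{s,u}|^{N+1-j}|\Lambda^{(j)}_{u,t}|+|U^n_{s,u}||\Lambda_{u,t}|
\lesssim\nu(t-s)^\theta+(1+\mathcal K)\nu^2(t-s)^\gamma.
\]
On the grid, $\nu\le(t-s)^{qH-1/2}$, so the last term is at most $(1+\mathcal K)\nu^{3/2}(t-s)^\theta$. The discrete sewing argument, which removes grid points one at a time \cite{Dav08}, gives $\mathcal K\lesssim1+\nu^{1/2}\mathcal K$. Thus $\mathcal K\lesssim1$ for large $n$.

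It follows that $\nu^{-1}(U^n-y_0)$ is tight, with continuous limits. For a fixed partition $\mathcal D$ of $[0,t]$, rounded to the grid,
\[
\nu^{-1}(U^n_t-y_0)=\sum_{[u,v]\in\mathcal D}V_{\nu^{-1}\Lambda_{u,v}}(B^n_u,y_0)+O(|\mathcal D|^{\theta-1})+o(1).
\]
By Theorem \ref{thm:main}(1), the sum converges in law to $\sum V_{J_{u,v}}(B_u,y_0)$. By \eqref{eq:V}, each term differs from $\int_u^vV_\alpha(B,y_0)\,\dif W^\alpha$ by $O((v-u)^{\omega_{N+1}})$ in $L^2$. Let $|\mathcal D|\to0$. The same argument applies to finitely many times at once, and (1) follows by linearising $\Phi_{B^n_t}$ at $y_0$.
\end{proof}

\subsection{Comparison with earlier work}

For fBm, limit theorems for single weighted sums, as in Proposition \ref{prop:clt}, go back to \cite{NR09,NNT10}. Liu and Tindel \cite{LT20} proved weighted Breuer--Major theorems for every $H<1/2$. They also introduced the transfer from monomial weights to controlled weights, an idea we use in Theorem \ref{thm:rde}(1). Their limit theorems rely on Gaussian analysis, which Lemma \ref{lem:cond} replaces here. Error laws for Milstein and Crank--Nicolson methods with one-dimensional state and fBm noise are obtained in \cite{NN07,GN09,Ued23}. The convergence $B^n\to B$ goes back to Davydov \cite{Dav70}.

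At the level of rough paths, the rough Breuer--Major theorem of \cite{EKP26} gives Brownian rough path limits for functionals of Gaussian sequences. The constant $A$ is the familiar correction to the area in such limits \cite{KM16}. Hairer \cite{Hai24} showed that a Brownian L\'evy area survives when mollified multidimensional fBm with $H\le1/4$ is scaled to zero. In Theorem \ref{thm:main}(2) both $B$ and $W$ survive, together with all their mixed integrals. When they are correlated, the integrals in $J$ are those which appear in rough volatility \cite{BFGMS20}. Counterterms in $\g$ are instances of the translations studied in \cite{BCFP19}.

We do not treat degenerate schemes with $\Sigma(f)=0$ when $H<1/(2q)$, nor noises which depend nonlinearly on their innovations.

\section{Stochastic examples}\label{sec:examples}

\subsection{Runge--Kutta methods for fractional Brownian motion}

Take the noise of Example \ref{ex:noise}(a). By scaling, we may realise every $B^n$ as the restriction to the grid of one fBm $B$.

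If $f$ is a polynomial in increments, then $\lambda(f)=0$, so $W$ is independent of $B$. Indeed, Gaussian integration by parts expresses $\lambda(f)$ as a combination of the integrals
\[
\int_0^\infty\big((r-u)_+^{H-1/2}-(r-v)_+^{H-1/2}\big)\,\dif r,
\]
and these vanish for $H<1/2$.

The counterterm is also simple. Summation by parts gives $\sum_l\langle K_l,k_l\rangle=\frac12\sum_l|k_l|^2=\frac12$. The Cameron--Martin formula applied to \eqref{eq:kappa} then yields
\begin{equation}\label{eq:gauss}
\sum_i\kappa_i(\xi^j)\theta^i=\E(\xi+\theta/2)^j.
\end{equation}

\begin{corollary}\label{cor:RK}
Apply a Runge--Kutta method of exact order $r\ge1$ with the increments of $B$ as step sizes. Its lifts converge in law for some choice of deterministic counterterms if and only if
\[
H\ge\frac1{2r+2}.
\]
Above this threshold, the method with counterterm \eqref{eq:c} converges in probability to $\Phi_{B_t}(y_0)$, and its error on the grid, multiplied by $n^{(r+1)H-1/2}$, has a mixed Gaussian limit. At the threshold, $W$ is a non-zero multiple of $wE$, where $w$ is an independent standard Brownian motion and $E\in\g_{r+1}$ is the principal error of the method. Moreover $A=0$.
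\end{corollary}

\begin{proof}
With $q=r+1$ we have $\eta^{(q)}=\xi^qE$ and $E\ne0$. Hence $A=0$, and it only remains to check that $\Sigma(f)\ne0$. The correlations $\varrho(l)=\E\xi_0\xi_l$ are negative for $l\ne0$, even in $l$, and sum to zero. So for $i\ge2$,
\begin{equation}\label{eq:rho}
\sum_{l\ne0}|\varrho(l)|^i\le2^{1-i}.
\end{equation}
Expand $\xi^q=\sum_i\beta_i\mathrm{He}_i(\xi)$ in Hermite polynomials, so that $\beta_q=1$. Then
\[
\sum_l\Cov(\xi_0^q,\xi_l^q)=\sum_{i\ge2}i!\,\beta_i^2\sum_l\varrho(l)^i>0.\qedhere
\]
\end{proof}

The thresholds for the Euler method, the Crank--Nicolson method and the classical fourth-order method are thus $1/4$, $1/6$ and $1/10$.

\subsection{A non-Gaussian It\^o formula in law}

\begin{corollary}\label{cor:ito}
Take any noise as in Definition \ref{def:noise} with $H=1/4$, and let $\varphi'\in C_b^\infty$. Put
\[
a_2=\frac{\E\xi^2}2,\qquad a_3=\frac{\kappa_1(\xi^2)}2-\frac{\E\xi^3}3,\qquad a_4=\frac{\kappa_2(\xi^2)}2-\frac{\kappa_1(\xi^3)}3+\frac{\E\xi^4}8.
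\]
Let $(B,w)$ be the process of Proposition \ref{prop:clt} for the observable $\xi^2-\E\xi^2$. Then, in law and jointly with $B^n\to B$,
\[
\sum_{k\le nt}\Big(\varphi'(hX_{k-1})\,h\xi_k+\sum_{j=2}^4a_jh^j\varphi^{(j)}(hX_k)\Big)\to\varphi(B_t)-\varphi(0)-\frac12\int_0^t\varphi''(B)\,\dif w.
\]
\end{corollary}

\begin{proof}
Apply the Euler method to $\sigma(x,y)=(1,\varphi'(x))$. For $v\in\g_j$ with $j\ge2$, we have $\sigma_v=\chi(v)\varphi^{(j)}\partial_y$, where $\chi$ is linear and $\chi(\ad v)=\chi(v)$. Expanding the local error about the right endpoint gives $\chi(\eta^{(j)})=(-1)^{j-1}(j-1)\xi^j/j!$. Hence $\chi(c(\Psi)^{(j)})=a_j$. Also $A=0$, because $\g_2$ is one-dimensional. Theorem \ref{thm:rde}(2) gives the result.
\end{proof}

For fBm, \eqref{eq:gauss} gives $(a_2,a_3,a_4)=(\frac12,0,0)$. For the discrete heat equation of Example \ref{ex:noise}(c), we have $\mathsf e=0$, so $w$ is independent of $B$ whatever the law of the innovations. In Example \ref{ex:noise}(b), however, \eqref{eq:param} and \eqref{eq:cross} give
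\[
\E B_tw_t=\tfrac43\,\mathsf e\,\E[\eps^3]\,\E[\xi^2]\,t^{3/4}.
\]
The skewness of the innovations is therefore invisible in the limit $B$, but it remains in the It\^o correction.

\subsection{Truly branched limits at order 4}

Take fBm with $H=1/4$. Let $\ell=[\bl]$. As in \cite[\S1.1]{BFT}, let $\pi$ be the projection onto primitives and $\tee$ the natural growth operation. For primitive $p$, the latter satisfies
\begin{equation}\label{eq:cocycle}
\Delta(x\tee p)=(x\tee p)\otimes1+x_{(1)}\otimes(x_{(2)}\tee p).
\end{equation}
The recursion defining $\pi$ gives $\pi(\bl\bl)=\bl\bl-2\ell$ and
\[
\pi(\ell\ell)=\ell\ell-\bl[\bl\bl]+[[\bl\bl]]+[\bl\bl\bl]-2[\bl\ell].
\]
At this regularity, a scalar branched rough path is quasi-geometric exactly when it vanishes on $\pi(\ell\ell)$ \cite[\S2.2]{BFT}.

\begin{theorem}\label{thm:four}
\leavevmode
\begin{enumerate}
\item Consider the midpoint method, whose step over a cell $[s,t]$ is
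\[
y\mapsto y+\sigma\big(y+\sigma(y)B_{s,(s+t)/2}\big)B_{s,t}.
\]
Its lifts converge in law without any counterterm. The limit is truly branched, and satisfies
\[
\langle\pi(\bl\bl),\bX_{s,t}\rangle=\varkappa\,w_{s,t},\qquad\langle\pi(\ell\ell),\bX_{s,t}\rangle=\frac{3(t-s)}{2\sqrt2},
\]
where $\varkappa^2=2\sum_l(-1)^l\varrho(l)^2$ and $w$ is a standard Brownian motion independent of $B$.
\item The lifts of the corrected Euler method $y\mapsto y+\sigma(y)B_{s,t}+\frac12n^{-1/2}\sigma_\ell(y)$ converge in law to a truly branched rough path, with $\langle\pi(\ell\ell),\bX_{s,t}\rangle=(t-s)/4$.
\item Each of the lifts $\bX^{S,S},\bX^{S,I},\bX^{I,S},\bX^{I,I}$ of \cite[\S4.2]{BFT} is the limit in law, without any counterterm, of an explicit Runge--Kutta method whose coefficients are linear in the two half-step increments of $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a scheme has $\E\eta^{(2)}=0$, and that its weight $j$ coordinates have parity $(-1)^j$ in the noise. Then $\kappa_i(\eta^{(j)})=0$ for odd $i+j$, so $c(\Psi)\in\g_4$. By Theorem \ref{thm:main}(2), its lifts without counterterm converge to $\bX^{-c(\Psi)}$. Primitives are additive on $G$, so the ergodic theorem gives
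\[
\langle\pi(\ell\ell),\bX^{-c(\Psi)}_{s,t}\rangle=(t-s)\,\E\langle\pi(\ell\ell),\Psi\rangle.
\]

For (1), let $u=X_{-1/2}-X_{-1}$. Then $\E\xi u=\frac12$ and $\E u^2=2^{-1/2}$. The scheme takes the value $\xi u^j$ on $[\bl^j]$ and vanishes on all other trees. Thus $\eta^{(2)}=\xi(u-\xi/2)\ell^*$ is centred, and $\langle\pi(\ell\ell),\Psi\rangle=\xi u^3$ has mean $3/(2\sqrt2)$. Also $\langle\pi(\bl\bl),\Psi\rangle=(\xi-u)^2-u^2$. By Wick's formula its covariances sum to $\varkappa^2$, which is positive by \eqref{eq:rho}.

For (2), the only non-zero values on trees are $\langle\bl,\Psi\rangle=\xi$ and $\langle\ell,\Psi\rangle=\frac12$. So $\eta^{(2)}$ is centred and $\langle\pi(\ell\ell),\Psi\rangle=\frac14$.

For (3), replace $u$ in the midpoint method by $\xi/2+\varkappa^{-1}(u-\xi/2)$. We obtain a scheme $\Psi$ with $c(\Psi)\in\g_4$ and $W=-\frac12w\ell^*$. For each $v\in\g_4$ there is an explicit Runge--Kutta tableau whose elementary weights agree with $\exp v$ up to weight four. This is Butcher's theorem \cite[\S317]{But16}: the elementary weights are linearly independent functions of an explicit tableau, and their possible values form a vector space. Following $\Psi$ by this tableau with step size $\xi$ gives $\Psi\star\exp(\xi^4v)$, whose counterterm is $c(\Psi)-3v$. Hence every $\bX^b$ with $b\in\g_4$ is a limit of the required kind.

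It remains to show that the four lifts are among the $\bX^b$. Write $p_2=\pi(\bl\bl)$ and $p_3=\pi(\bl\bl\bl)$. By \cite[Appendix B]{BFT}, a character is freely determined up to weight four by its values on
\[
\bl,\quad p_2,\quad p_3,\quad\bl\tee p_2,\qquad\ell\tee p_2,\quad p_2\tee p_2,\quad\bl\tee p_3,\quad p_3\tee\bl.
\]
If $B$ is replaced by a mollification, then \eqref{eq:limit} with $b=0$ solves the Stratonovich equation $\dif\bX=\bX\star(\bl\,\dif B+{\circ\,\dif W})$. By \eqref{eq:cocycle}, the three generators containing $p_3$ then vanish, and
\[
\langle x\tee p_2,\bX_{s,t}\rangle=\int_s^t\langle x,\bX_{s,r}\rangle\circ\dif w_r,\qquad x\in\{1,\bl,\ell,p_2\}.
\]
Since $B$ and $w$ are independent, these identities persist when the mollification is removed. They define $\bX^{S,S}$, so $\bX^0=\bX^{S,S}$. The other three lifts use the It\^o integral for $x=\ell$, for $x=p_2$, or for both. This adds $(t-s)/4$ to the value on $\ell\tee p_2$, or $-(t-s)/2$ to the value on $p_2\tee p_2$, or both. Each change is achieved by a choice of $b\in\g_4$.
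\end{proof}

For $\sigma(x,y)=(1,\varphi'(x))$, the method in (1) computes exactly the midpoint sums in \eqref{eq:intro}. That formula is therefore part of a truly branched calculus, which needs no renormalisation.

\end{document}
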